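\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{set}[thm]{Setting}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Rees}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\title{Generic elements and modules with Cohen-Macaulay Rees algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of Costantini's criterion for the Rees algebra of a torsion-free module over a Gorenstein local ring to be Cohen-Macaulay. The proof factors generic linear forms out of the Rees algebra and counts depths. It does not assume the corresponding theorems for ideals, and it shows that one hypothesis of the criterion is superfluous. The same method proves Costantini's criterion for a module to be of linear type.
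\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a finite module with a rank over a Noetherian ring $R$. Factoring the $R$-torsion out of the symmetric algebra of $E$ gives the Rees algebra $\Rees(E)=\bigoplus_{j\ge0}E^j$. This paper is about deducing that $\Rees(E)$ is Cohen-Macaulay from the depths of finitely many of the powers $E^j$.

For ideals, such a criterion was found by Johnson and Ulrich \cite{JU} and by Goto, Nakamura and Nishida \cite{GNN}. The generic Bourbaki ideals of Simis, Ulrich and Vasconcelos \cite{SUV} connect modules to ideals, but depth conditions on powers do not pass to them in any obvious way. Lin \cite{Lin} carried out this passage in special cases, and Costantini \cite[4.3]{C} obtained the general criterion. We prove it in the following stronger form.

\begin{thm}\label{main}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$ with infinite residue field. Let $E$ be a finite, torsion-free, orientable $R$-module of rank $e>0$ and analytic spread $\ell$, and let $g$ be the height of a generic Bourbaki ideal of $E$. Suppose that
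\begin{itemize}
\item[(a)] $E$ satisfies $G_{\ell-e+1}$;
\item[(b)] $r(E)\le k$ for an integer $k$ with $1\le k\le \ell-e$;
\item[(c)] $\depth E^j\ge\begin{cases} d-g-j+2 & \text{for } 1\le j\le \ell-e-k-g+1,\\ d-\ell+e+k-j & \text{for } \ell-e-k-g+2\le j\le k.\end{cases}$
\end{itemize}
If $R$ is Gorenstein, or if $\ell-e-k<g$, then $\Rees(E)$ is Cohen-Macaulay.
\end{thm}

In \cite[4.3]{C} the ring is Gorenstein and there is a fourth hypothesis: if $g=2$, then $\Ext^{j+1}_{R_\p}(E_\p^j,R_\p)=0$ for $\ell-e-k\le j\le \ell-e-3$ at every prime $\p$ of height $\ell-e$ where $E$ is not free. The proof given there, which is the only one we know of, first shows that a Bourbaki ideal is of linear type in codimension $\ell-e$. This takes a separate theorem \cite[3.3]{C}, which rests on the residually $S_2$ ideals of Chardin, Eisenbud and Ulrich \cite{CEU}. Koszul complexes and the Acyclicity Lemma then carry (c) to the Bourbaki ideal. Finally one applies Ulrich's theorem on the Artin-Nagata property \cite[2.9]{U}, the theorem of \cite{JU,GNN}, and the transfer theorem \cite[3.5]{SUV}.

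Our proof invokes none of these results. Its tools are the Depth Lemma, the height of the ideal of maximal minors of a generic matrix, and duality over a Gorenstein ring. We factor generic linear forms out of $\Rees(E)$ one at a time, and we continue past the $e-1$ forms that define the Bourbaki ideal. In each degree $j$ there is one stage at which the next form is a nonzerodivisor for an immediate reason: (c) bounds the heights of the associated primes, and (a) makes the statement evident at primes of such heights. The conclusion then descends to all earlier stages. This makes the linear type step unnecessary, and with it the fourth hypothesis.

The individual techniques have precedents. Depth counts along the generators of a reduction, followed by an induction on truncated graded modules, are the method of \cite{JU,GNN} for ideals. The descent is of the kind known as Sally descent, and filter-regular sequences in blowup algebras go back to Trung \cite{T}. Generic forms and the torsion they create are studied in \cite[Section 3]{SUV}. Proposition \ref{residual} adapts Ulrich's argument \cite[2.9]{U}, including his description of the canonical module; for residual intersections of modules in general, see \cite{CFH}. Our contribution is to run these arguments on $\Rees(E)$ itself, in an order that needs no transfer theorem.

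Section \ref{prelim} sets up the generic forms, and Section \ref{CM} proves Theorem \ref{main}. Section \ref{LT}, which is not needed for Theorem \ref{main}, derives the linear type theorem \cite[3.3]{C} from the same preliminaries.

\section{Preliminaries}\label{prelim}

\subsection{Modules with a rank and Rees algebras}

Let $(R,\mathfrak m)$ be a Cohen-Macaulay local ring of dimension $d$, and let $E$ be a finite torsion-free module of rank $e>0$. Then $\dim\Rees(E)=d+e$ \cite[2.2]{SUV}. The module $E$ is \emph{orientable} if $(\bigwedge^eE)^{**}\cong R$. As in \cite{SUV,Lin}, it satisfies $G_t$ if $\mu(E_\p)\le\hgt\p+e-1$ whenever $1\le\hgt\p\le t-1$.

The \emph{analytic spread} of $E$ is $\ell=\dim\Rees(E)/\mathfrak m\Rees(E)$. When $R/\mathfrak m$ is infinite, the \emph{reduction number} $r(E)$ is the least $r$ such that $E^{r+1}=UE^r$ for some submodule $U\subseteq E$ with $\ell$ generators.

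The zero module has infinite depth. Besides the Depth Lemma, we use the following facts about a finite $R$-module $M$ with $\depth M\ge d-h$ \cite[1.2.13, 3.3.10, 3.5.11]{BH}.
\begin{itemize}
\item The associated primes of $M$ have height at most $h$.
\item If $R$ is Gorenstein, then $\Ext_R^{h+1}(M,R)=0$. If moreover $\dim M\le d-h$, then $\Ext^h_R(M,R)$ has depth at least $d-h$ and, by biduality, the same annihilator as $M$.
\end{itemize}

\subsection{Generic elements}

\begin{set}\label{setting}
Let $R$ and $E=Ra_1+\dots+Ra_n$ be as above, with $R/\mathfrak m$ infinite, and put $s=\ell-e$. Take indeterminates $Z=\{Z_{\nu i}\mid 1\le\nu\le n,\ 2-e\le i\le s+2\}$ and set
\[
S=R[Z]_{\mathfrak mR[Z]},\qquad A=\Rees(E)\otimes_RS,\qquad x_i=\sum_{\nu=1}^nZ_{\nu i}a_\nu\in A_1 .
\]
For $1-e\le h\le s+1$ define
\[
B^h=A/(x_i\mid i\le h),\qquad T^h=\bigcup_{t\ge1}\,(0:_{B^h}x_{h+1}^t),
\]
and let $K_h\subseteq S$ be the annihilator of the image of $x_{h+1}$ in $B^h$. Subscripts on $A$, $B^h$ and $T^h$ denote degrees.
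\end{set}

Thus $B^{1-e}=A$, and for $h\le s$ there are exact sequences
\begin{equation}\label{degone}
0\longrightarrow S/K_h\xrightarrow{\ x_{h+1}\ }B^h_1\longrightarrow B^{h+1}_1\longrightarrow0 .
\end{equation}
The map $R\to S$ is flat and local, and its closed fiber is a field. So $S$ is Cohen-Macaulay of dimension $d$, it is Gorenstein if $R$ is, and $\depth_SA_j=\depth_RE^j$. Moreover $A$ is the Rees algebra of $E\otimes_RS$, and $\Rees(E)$ is Cohen-Macaulay if $A$ is.

\begin{lemma}\label{generic}
In Setting \ref{setting} the following hold.
\begin{itemize}
\item[(a)] For $h\le s$ and $j\ge 1$ there is an exact sequence $T^h_{j-1}\xrightarrow{x_{h+1}}T^h_j\to T^{h+1}_j$.
\item[(b)] $B^{s+1}_j=0$ for $j>r(E)$.
\item[(c)] Let $h\ge0$ and $j\ge1$, and assume that $E$ satisfies $G_{h+1}$. Let $P$ be a prime of $S$ with $\hgt P\le h$. Then $(B^h_j)_P$ is generated by $x_{h+1}^j$, is isomorphic to $(S/K_h)_P$, and is zero if $\hgt P<h$. Consequently $(T^h_j)_P=0$. In particular, $T^h_j=0$ if it embeds in a finite $S$-module of depth at least $d-h$.
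\item[(d)] $K_h=T^h_0=0$ for $h\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The variables $Z_{\nu,h+1}$ do not occur in the relations of $B^h$. After inverting $a_\nu$, the element $x_{h+1}$ is a linear polynomial in $Z_{\nu,h+1}$ with unit leading coefficient, hence a nonzerodivisor. So $T^h$ consists exactly of the elements killed by a power of $A_+$, and it maps into $T^{h+1}$. An element of the kernel has the form $x_{h+1}z$, and then $z\in T^h$ by definition.

(b) Let $F=\Rees(E)/\mathfrak m\Rees(E)$ and $r=r(E)$. The $\ell$ forms $x_{2-e},\dots,x_{s+1}$ define a map $F_r^{\oplus\ell}[Z]\to F_{r+1}[Z]$. It becomes surjective for some values of $Z$ in $R/\mathfrak m$, so it is surjective over the residue field $(R/\mathfrak m)(Z)$ of $S$. Now apply Nakayama's Lemma.

(c) Put $\p=P\cap R$ and $\mu=\mu(E_\p)$. Let $i\in\{h,h+1\}$, and suppose that $x_{2-e},\dots,x_i$ do not generate $(A_1)_P$. Their coordinates in a basis of $E\otimes\kappa(\p)$ are independent linear forms in $\kappa(\p)[Z]$, so they form a generic $\mu\times(e-1+i)$ matrix. Its $\mu\times\mu$ minors generate an ideal of height at least $e+i-\mu$, and they lie in the prime of $\kappa(\p)[Z]$ corresponding to $P$. Therefore
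\[
h\ \ge\ \hgt P\ \ge\ \hgt\p+e+i-\mu\ \ge\ i .
\]
The last inequality is an equality if $\hgt\p=0$, and is strict otherwise by $G_{h+1}$. It follows that $i=h=\hgt P$ and $\hgt\p=0$.

Hence $x_{h+1}$ generates $(B^h_1)_P\cong(S/K_h)_P$, and this module is zero unless $\hgt P=h$ and $\p$ is minimal. If it is zero, so is every $(B^h_j)_P$ with $j\geq 1$. If $\p$ is minimal, then $A_P$ is the symmetric algebra of $(A_1)_P$, so $(B^h)_P$ is the symmetric algebra of the cyclic module $(S/K_h)_P$. In both cases the description of $(B^h_j)_P$ follows, and $x_{h+1}$ acts injectively on $(B^h)_P$ in positive degrees. Thus $T^h_j$ has no associated prime of height at most $h$, which gives the last assertion.

(d) Let $P$ be a minimal prime of $S$. By (c) with $h=0$, the $e$ elements $x_{2-e},\dots,x_1$ generate the free module $(A_1)_P$ of rank $e$. So $A_P$ is a polynomial ring in these elements. For $h\le 0$, the ideals $K_h\subseteq T^h_0$ therefore vanish at every associated prime of $S$.
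\end{proof}

\subsection{Generic Bourbaki ideals}

Suppose that $E$ is orientable, satisfies $G_2$, and is not free. The quotient of $E$ by $e-1$ generic elements, taken over the corresponding local extension of $R$, is then isomorphic to a proper ideal $I$ of height $g\ge2$ \cite[3.2, 3.3]{SUV}. This is the \emph{generic Bourbaki ideal} in Theorem \ref{main}. In our notation $B^0_1\cong IS$. The number $g$ enters the proof through the following observation.

\begin{lemma}\label{ci}
If $0\le h\le\min\{g-1,s+1\}$ and $E$ satisfies $G_{h+1}$, then $K_h$ is generated by a regular sequence of length $h$.
\end{lemma}

\begin{proof}
Let $b_i\in IS$ be the image of $x_i$. By Lemma \ref{generic}(c), a prime of height at most $h$ containing $b_1,\dots,b_{h+1}$ would contain $IS$, which has height $g>h$. So $b_1,\dots,b_{h+1}$ is a regular sequence, and $K_h=(b_1,\dots,b_h):b_{h+1}=(b_1,\dots,b_h)$.
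\end{proof}

\section{Modules with Cohen-Macaulay Rees algebra}\label{CM}

In this section we work in Setting \ref{setting} and assume that $E$ satisfies $G_{s+1}$. The descent described in the introduction is contained in the next lemma.

\begin{lemma}\label{key}
Let $c\ge0$ and $m\ge1$ be integers with $c+m\le s$. Assume that
\[
\depth S/K_h\ge d-h\quad(0\le h\le c),\qquad \depth E^j\ge d-c-j\quad(1\le j\le m).
\]
Then $\depth B^h_j\ge d-c-j$ and $T^h_j=0$ for $1\le j\le m$ and $1-e\le h\le c+j$.
\end{lemma}

\begin{proof}
We induct on $j$. For $h<c+j$ consider the exact sequence
\[
0\longrightarrow x_{h+1}B^h_{j-1}\longrightarrow B^h_j\longrightarrow B^{h+1}_j\longrightarrow0 .
\]
If $j=1$, the first term is $S/K_h$, which equals $S$ for $h\le0$. If $j\ge2$, it is isomorphic to $B^h_{j-1}$, because $T^h_{j-1}=0$. In either case its depth is at least $d-c-j+1$. Starting from $B^{1-e}_j=A_j$, the Depth Lemma gives $\depth B^h_j\ge d-c-j$ for all $h\le c+j$.

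For $h=c+j$ this bound is $d-h$, so $T^{c+j}_j=0$ by Lemma \ref{generic}(c). Now let $h<c+j$ and suppose that $T^{h+1}_j=0$. Then $T^h_j=x_{h+1}T^h_{j-1}$ by Lemma \ref{generic}(a). If $j\ge2$ or $h\le0$, then $T^h_{j-1}=0$ and so $T^h_j=0$. If $j=1$ and $0<h\le c$, then $T^h_1$ lies in $Sx_{h+1}\cong S/K_h$, so it vanishes by Lemma \ref{generic}(c).
\end{proof}

This already gives a criterion over any Cohen-Macaulay ring, without orientability. The condition on the ideals $K_h$ plays the role of the Artin-Nagata property in \cite{JU,GNN}.

\begin{thm}\label{criterion}
Suppose that $r(E)\le k$ with $1\le k\le s$, and put $c=s-k$. If $\depth S/K_h\ge d-h$ for $0\le h\le c$ and $\depth E^j\ge d-c-j$ for $1\le j\le k$, then $\Rees(E)$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
We first note that
\begin{equation}\label{vanishing}
T^h_j=0\qquad\text{for all $h\le s+1$ and } j\ge\max\{1,h-c\}.
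\end{equation}
For $j\le k$ this is Lemma \ref{key}. For $j>k$ we have $T^{s+1}_j=0$ by Lemma \ref{generic}(b), and $T^h_{j-1}=0$ for all $h\le s$ by induction on $j$. So Lemma \ref{generic}(a) gives $T^h_j=0$ for all $h$.

We measure the depth of a graded $A$-module at the homogeneous maximal ideal. For a module concentrated in one degree, this is its depth over $S$. For $0\le h\le s+1$ put
\[
n_h=\max\{0,h-c\},\qquad M^h=(B^h/T^h)_{\ge n_h}.
\]
Let $h\le s$. By \eqref{vanishing}, the component $M^h_{n_h}$ is $S/K_h$ if $h\le c$, and is $B^h_{h-c}$ if $h>c$. It has depth at least $d-h$, by assumption or by Lemma \ref{key}.

We show by descending induction that $\depth M^h\ge d-h+1$. This holds for $M^{s+1}=0$. For $0\le h\le s$, the element $x_{h+1}$ is a nonzerodivisor on $M^h$, and \eqref{vanishing} gives an exact sequence
\[
0\longrightarrow B^{h+1}_{>n_h}\longrightarrow M^h/x_{h+1}M^h\longrightarrow M^h_{n_h}\longrightarrow0 .
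\]
The first term is $M^{h+1}$ if $h\ge c$, and is the kernel of $M^{h+1}\twoheadrightarrow S/K_{h+1}$ if $h<c$. In both cases it has depth at least $d-h$. Hence so does the middle term, and the induction is complete.

Finally, $T^h=0$ for $h\le0$, by \eqref{vanishing} and Lemma \ref{generic}(d). Thus $x_{2-e},\dots,x_0$ is a regular sequence on $A$ with quotient $M^0$, and
\[
\depth A\ge(e-1)+(d+1)=\dim A .\qedhere
\]
\end{proof}

Over a Gorenstein ring, the condition on the ideals $K_h$ follows from a second application of Lemma \ref{key}.

\begin{prop}\label{residual}
Assume that $R$ is Gorenstein and that $E$ has a generic Bourbaki ideal of height $g\ge2$. Let $g\le c\le s$, and suppose that $\depth E^j\ge d-g-j+2$ for $1\le j\le c-g+1$. Then $\depth S/K_h\ge d-h$ for $0\le h\le c$.
\end{prop}

\begin{proof}
Lemma \ref{ci} settles the range $h\le g-1$. We may therefore apply Lemma \ref{key} with $(g-2,\,c-g+1)$ in place of $(c,m)$. It shows that
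\[
N_h=B^h_{h-g+2}\quad\text{has depth at least } d-h\quad\text{for } g-1\le h\le c-1 .
\]
Put $W_{g-1}=S/K_{g-1}$ and $W_h=B^h_{h-g+1}$ for $h\ge g$. We prove by induction on $h$, for $g-1\le h\le c$, that
\begin{center}
$W_h$, $B^h_1$ and $S/K_h$ have depth at least $d-h$, and $\Ext^h_S(W_h,S)$ is cyclic.
\end{center}
For $h=g-1$ this follows from Lemma \ref{ci} and the equality $B^{g-1}_1=N_{g-1}$.

Assume the statement for some $h<c$. The sequence
\[
0\longrightarrow W_h\xrightarrow{\ x_{h+1}\ }N_h\longrightarrow W_{h+1}\longrightarrow0
\]
is exact: for $h=g-1$ it is \eqref{degone}, and for $h\ge g$ we have $T^h_{h-g+1}=0$ by Lemma \ref{generic}(c). This sequence and \eqref{degone} show that $W_{h+1}$ and $B^{h+1}_1$ have depth at least $d-h-1$. Since $\Ext_S^{h+1}(N_h,S)=0$, the module $\Ext_S^{h+1}(W_{h+1},S)$ is a quotient of $\Ext^h_S(W_h,S)$. So it is isomorphic to $S/L$ for some ideal $L$.

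Lemma \ref{generic}(c) gives $\dim W_{h+1}\le d-h-1$. By duality, $\depth S/L\ge d-h-1$ and $L$ is the annihilator of $W_{h+1}$. By Lemma \ref{generic}(c) again, $L$ and $K_{h+1}$ agree locally at every prime of height at most $h+1$. These primes include all associated primes of $S/L$ and of $S/K_{h+1}\subseteq B^{h+1}_1$. Hence $K_{h+1}=L$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $s=\ell-e\ge1$, the module $E$ satisfies $G_2$ and is not free. Put $c=s-k$. We have $\depth S/K_h\ge d-h$ for $0\le h\le c$, by Lemma \ref{ci} if $c<g$ and by Proposition \ref{residual} if $c\ge g$. The first range in (c) is nonempty only when $c\ge g$, and then $d-g-j+2\ge d-c-j$. So (c) gives $\depth E^j\ge d-c-j$ for all $1\le j\le k$, and Theorem \ref{criterion} applies.
\end{proof}

\section{Modules of linear type}\label{LT}

The module $E$ is of \emph{linear type} if $\Sym(E)=\Rees(E)$. The cyclicity argument in Proposition \ref{residual} uses only one vanishing $\Ext$ module at each step. For ideals, this idea is due to Chardin, Eisenbud and Ulrich \cite[4.1]{CEU}. Combined with Lemma \ref{generic}, it gives the other main result of \cite{C}.

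\begin{thm}[{\cite[3.3]{C}}]\label{linear}
Let $R$ be a Gorenstein local ring of dimension $d$, and let $E$ be a finite, torsion-free, orientable module of rank $e>0$ and analytic spread $\ell$. Suppose that $E$ satisfies $G_{\ell-e+2}$ and that $\Ext_R^{j+1}(E^j,R)=0$ for $1\le j\le\min\{\ell-e-1,d-3\}$. Then $E$ is of linear type and $\grade\Rees(E)_+\ge e$.
\end{thm}

The statement in \cite{C} also asserts that the Bourbaki ideal formed over the polynomial ring, before localizing, is of linear type. By \cite[3.5, 3.8]{SUV}, that assertion is equivalent to the two conclusions above taken together.

\begin{proof}
We may assume that $E$ is not free. After passing to $R[X]_{\mathfrak mR[X]}$, we may also assume that we are in Setting \ref{setting}. We claim that
\begin{equation}\label{ass}
\text{the associated primes of $B^h_1$ have height at most $h$, for } 0\le h\le s+1 .
\end{equation}
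This is clear for $B^0_1\cong IS$. Suppose that it holds up to some $h\le s$. To prove it for $h+1$ we may assume $h\le d-2$. By \eqref{degone}, it suffices to show that $\depth(S/K_h)_P\ge2$ whenever $\hgt P\ge h+2$. For $h\le1$ this follows from Lemma \ref{ci}, so let $h\ge2$.

The induction hypothesis and Lemma \ref{generic}(c) give $T^i_1=0$ for $0\le i\le h$. Parts (a) and (d) of that lemma extend this to $i<0$. At a prime of height at most $h$, the modules $T^h_j$ with $j\ge1$ vanish by (c). By (a), so do all $T^i_j$ with $i\le h$ and $j\ge1$. These modules therefore have grade greater than $h$.

Put $D^i_0=\Ext^1_S(S/K_i,S)$ and $D^i_j=\Ext^{j+1}_S(B^i_j,S)$ for $j\ge1$. Let $1\le j\le h-1$ and $i\le j$. The module $x_{i+1}B^i_{j-1}$ is $S/K_i$ if $j=1$, and is otherwise the quotient of $B^i_{j-1}$ by a submodule of $T^i_{j-1}$. Hence $\Ext^j_S(x_{i+1}B^i_{j-1},S)\cong D^i_{j-1}$, and we obtain exact sequences
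\[
D^i_{j-1}\longrightarrow D^{i+1}_j\longrightarrow D^i_j .
\]
We have $D^i_0=0$ for $i\le0$, and $D^{1-e}_j=0$ for $1\le j\le h-1$ by hypothesis. It follows that $D^i_j=0$ for $i\le j\le h-1$. Taking $i=j$, we see that $D^{j+1}_j$ is a quotient of $D^j_{j-1}$. As $D^1_0$ is cyclic by Lemma \ref{ci}, we get $\Ext^h_S(B^h_{h-1},S)\cong S/L$ for some ideal $L$.

By Lemma \ref{generic}(c), $B^h_{h-1}$ is annihilated by a regular sequence $\mathbf y$ of length $h$. Thus $S/L\cong\Hom_S(B^h_{h-1},S/(\mathbf y))$, and so
\[
\depth(S/L)_P\ge\min\{2,\hgt P-h\}\quad\text{for every prime } P .
\]
By Lemma \ref{generic}(c) and duality, $L$ and $K_h$ agree locally at all primes of height at most $h$. These include the associated primes of $S/L$ and of $S/K_h\subseteq B^h_1$. Hence $K_h=L$, and \eqref{ass} follows.

Now \eqref{ass} gives $T^i_1=0$ for all $i\le s+1$, as above. But $T^{s+1}=B^{s+1}$ by Lemma \ref{generic}(b), so $B^{s+1}$ vanishes in positive degrees. Lemma \ref{generic}(a) then yields $T^i_j=0$ for all $i$ and all $j\ge1$. Together with Lemma \ref{generic}(d), this shows that $x_{2-e},\dots,x_1$ is a regular sequence on $A$. So $\grade\Rees(E)_+\ge e$.

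Finally, let $\Sigma^i=\Sym(A_1)/(x_{2-e},\dots,x_i)$. The surjection $\Sigma^i_j\to B^i_j$ is injective if $j\le1$ or $i=s+1$. For $j\ge2$ and $i\le s$, an element of its kernel has the form $x_{i+1}z$, by descending induction on $i$. The image of $z$ lies in $T^i_{j-1}=0$, so $z=0$ by induction on $j$. The case $i=1-e$ reads $\Sym(A_1)=A$, and $E$ is of linear type by faithful flatness.
\end{proof}

\end{document}
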